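# A short proof of the functional central limit theorem for epidemics with varying infectivity and waning immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zotsa-Ngoufack's functional central limit theorem for the mean susceptibility and the force of infection in an epidemic with random infectivity and waning immunity. We compare the epidemic, path by path, with finitely many populations of independent individuals, each exposed to a deterministic force of infection. No moment bound or tightness estimate for the interacting system is needed. The proof also weakens the regularity hypotheses.

## 1. Introduction

**Previous results.** Forien, Pang, Pardoux and Zotsa-Ngoufack [FPPZ] introduced the model and proved its law of large numbers. The functional central limit theorem (FCLT) is due to Zotsa-Ngoufack [Z, Theorem 2.10]. It extends results of Pang and Pardoux [PP1, PP2] for models without gradual loss of immunity.

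The difficulty is that the force of infection depends on the same Poisson measures that it acts on. The proof in [Z] handles this with higher-order propagation-of-chaos estimates, an auxiliary "quarantine" epidemic, a formula for anticipating Poisson integrals, and four separate tightness proofs.

A later paper [Z2] treats a related model in which infectivity and susceptibility are determined by a finite-dimensional trait. It uses the Hilbert-space method, following [Ch], and obtains convergence of the empirical measure fluctuations in a weighted negative Sobolev space. I know of no proof of the theorem of [Z], in its generality, other than the original.

**What is new.**

1. The proof uses none of that machinery, and no result of [Z] or [FPPZ]. Every probability estimate concerns one individual or a sum of independent individuals. The interaction is treated by one pathwise argument (Proposition 5).
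2. The hypotheses are weaker. Any positive Hölder exponents suffice, where [Z] needs exponents above $1/2$. Assumption 2.6 of [Z] is not needed. New infections may have fixed duration.
3. The fluctuation process is shown to equal an explicit linear transform of an i.i.d. sum, up to an error that tends to zero uniformly in probability.

Besides basic facts on weak convergence, the proof uses the multivariate central limit theorem, Kolmogorov's tightness criterion, and the compensation formula and strong Markov property of Poisson measures.

**Borrowed ideas.** Coupling with independent copies is the method of [Sz], used for this model in [FPPZ, Z]. The renewal formula (5) comes from [FPPZ]. Viewing a particle system as a fixed point of an average of i.i.d. maps goes back to Tanaka [T] (see also [CDFM]), and in epidemic theory to Sellke [Se] and Scalia-Tomba [ST]. Replacing a random perturbation of size $N^{-1/2}$ by finitely many deterministic ones resembles Le Cam's discretization device [V, §5.7]. First-exit arguments are standard for fluid limits [DN].

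## 2. The model and the theorem

### The model

Fix $L\ge1$. A *profile* is a random càdlàg function $\mathbb R_+\to[0,1]\times[0,L]$. Its two coordinates, susceptibility and infectivity, may be dependent. An *individual* consists of the following independent objects:

- an initial profile $Z_0=(\gamma_0,\lambda_0)$;
- identically distributed profiles $Z_i=(\gamma_i,\lambda_i)$, $i\ge1$, one for each later infection;
- a Poisson random measure $Q$ on $\mathbb R_+^2$ with Lebesgue intensity.

A *force* is a càdlàg function $f$ with values in $[0,L]$. The state of the individual exposed to $f$ is
$$X^f(t)=(\gamma^f(t),\lambda^f(t))=Z_i(t-\tau_i),\qquad \tau_i\le t<\tau_{i+1}.$$
Here $\tau_0=0$, and $\tau_{i+1}$ is the first time $r>\tau_i$ at which $Q$ has an atom $(r,u)$ with $u\le\gamma^f(r-)f(r-)$. Only atoms with $u\le L$ matter, and finitely many of these occur in bounded time. So $X^f$ is defined pathwise, for all forces simultaneously.

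Take independent copies of the individual, indexed by $k$. In the epidemic, the first $N$ of them are exposed to their own mean infectivity:
$$\bar X^N=(S^N,F^N)=\frac1N\sum_{k=1}^N X_k^{F^N}.$$
This equation is solved uniquely by going through the atoms in time order. It is exactly the model of [Z].

For a deterministic force $f$, put $m^f=(S^f,\Lambda^f)=\mathbb EX^f$. There is a unique force $F$ with $\Lambda^F=F$; we reprove this in Section 4. Write $m=m^F=(S,F)$.

If $Y$ is a process built from one individual, and $Y_k$ is the same process built from individual $k$, set
$$G_NY=N^{-1/2}\sum_{k=1}^N(Y_k-\mathbb EY).$$
The fluctuations of the epidemic and of the independent population are
$$\hat X^N=\sqrt N(\bar X^N-m),\qquad W^N=G_NX^F.$$

### Hypotheses

Let $|\cdot|$ be the maximum norm, and let $\operatorname{osc}(y;s,t)=\sup_{s\le r\le t}|y(r)-y(s)|$. We assume that for each $T$ there are $C>0$ and $\theta\in(0,1]$ such that
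$$\mathbb E\operatorname{osc}(Z_0;s,t)\le C(t-s)^\theta,\qquad 0\le s\le t\le T,\tag{H0}$$
$$\int_0^T\mathbb E\operatorname{osc}(Z_1;a,a+\delta)\,da\le C\delta^\theta,\qquad 0\le\delta\le T.\tag{H1}$$
For example, by Fubini's theorem, (H1) holds with $\theta=1$ whenever the total variation of $Z_1$ on bounded intervals is integrable.

### The limit equation

For $s\le r\le t$, define
$$e_i^f(s,t)=\exp\Big(-\int_s^t\gamma_i(v-s)f(v)\,dv\Big),$$
$$q_i^f(s,t)=\mathbb E\big[Z_i(t-s)\,e_i^f(s,t)\big],\qquad p_i(s,r,t)=\mathbb E\big[Z_i(t-s)\,\gamma_i(r-s)\,e_i^F(s,t)\big].$$
For a real function $g$ and an $\mathbb R^2$-valued function $d=(d_1,d_2)$, put
$$\begin{aligned}
Ag(t)={}&-\int_0^tp_0(0,r,t)g(r)\,dr-\int_0^t\!\!\int_s^tp_1(s,r,t)g(r)S(s)F(s)\,dr\,ds\\
&+\int_0^tq_1^F(s,t)S(s)g(s)\,ds,\\
Bd(t)={}&\int_0^tq_1^F(s,t)F(s)d_1(s)\,ds.
\end{aligned}$$
Given an $\mathbb R^2$-valued function $w$, the limit equation for $z=(x,y)$ is
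$$z=w+Ay+B(z-w).\tag{1}$$

**Theorem.** *Assume (H0) and (H1).*

*(a) $W^N\Rightarrow W$ in $D(\mathbb R_+,\mathbb R^2)$, where $W$ is a continuous centered Gaussian process with the covariance of $X^F$.*

*(b) For every càdlàg $w$, equation (1) has a unique locally bounded Borel solution $\Phi w$, and $\Phi w-w$ is continuous.*

*(c) For every $T$, $\sup_{t\le T}|\hat X^N(t)-\Phi W^N(t)|\to0$ in probability. Consequently $\hat X^N\Rightarrow\Phi W$ in $D(\mathbb R_+,\mathbb R^2)$.*

### Why this contains the theorem of [Z]

*The conclusion.* In the notation of [Z], $\hat X^N=(\hat{\mathfrak S}^N,\hat{\mathfrak F}^N)$ and $W=(\hat{\mathfrak J},\hat{\mathfrak M})$. With $w=W$, the first coordinate of (1) is, term by term, the equation for $\hat{\mathfrak S}$ in [Z, Theorem 2.10].

Besides boundedness, Assumption 2.1 of [Z] requires $\sup\{t:\lambda_i(t)>0\}\le\inf\{t:\gamma_i(t)>0\}$. This gives $\lambda_i(t)\gamma_i(r)=0$ for $r<t$. The second coordinate of $p_i(s,r,t)$ then vanishes for $r<t$, and that of $q_1^F(s,t)$ equals $\mathbb E\lambda_1(t-s)$. So the second coordinate of (1) becomes
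$$y(t)=\hat{\mathfrak M}(t)+\int_0^t\mathbb E[\lambda_1(t-s)]\,\big(xF-\hat{\mathfrak J}F+Sy\big)(s)\,ds,$$
which is the equation for $\hat{\mathfrak F}$. Without that requirement, (1) is the system stated in [Z, §2.4]. Convergence in $D(\mathbb R_+,\mathbb R^2)$ implies convergence in the product topology used in [Z].

*The hypotheses.* Assumptions 2.4 and 2.5 of [Z] say that each coordinate of a profile has $\ell$ pieces, which are $\alpha$-Hölder with a deterministic constant. They also say that the breakpoints have $\rho$-Hölder distribution functions, and that $\alpha,\rho>1/2$. Distinguishing whether or not $(s,t]$ contains a breakpoint gives
$$\mathbb E\operatorname{osc}(Z_i;s,t)\le C(t-s)^\alpha+2\ell LC'(t-s)^\rho .$$
This implies (H0) and (H1).

*The initial profile.* The regularity assumptions of [Z] are written for a generic profile $(\lambda,\gamma)$. The proof there applies them to the initial profile too (Lemma 3.1, §3.4 and §7.2.4), and we read them in the same way.

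Some such assumption is necessary. If $\lambda_0=0$, nobody is ever infected, and the first coordinate of $\hat X^N$ is $G_N\gamma_0$. For $\gamma_0=\chi\mathbf 1_{[1,\infty)}$, with $\chi$ a fair Bernoulli variable, the limit is discontinuous. Section 6 shows that it is enough for $Z_0$ to have no fixed discontinuity and to satisfy the i.i.d. FCLT with a continuous limit.

## 3. Independent sums

From now on we work on a fixed interval $[0,T]$, with supremum norm $\|\cdot\|$. This suffices because the limits are continuous.

A sequence $\xi_N$ of càdlàg processes is *C-tight* if it is tight and all its limit points are continuous. Equivalently, for each $\varepsilon>0$ there is a finite set $H$ of continuous functions such that
$$\limsup_N\mathbb P\Big(\min_{w\in H}\|\xi_N-w\|>\varepsilon\Big)\le\varepsilon.\tag{2}$$
This is the usual criterion in terms of the supremum and the modulus of continuity [JS, VI.3.26], restated by polygonal approximation. C-tightness can be checked coordinatewise and is preserved by sums. If $\xi_N$ is C-tight and $\xi_N(t)\to0$ in probability for each $t$, then $\|\xi_N\|\to0$ in probability.

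The next lemma is of a standard kind, but we include its proof.

**Lemma 1.** *Let $Y^N$ be càdlàg processes built from one individual. Suppose that $\|Y^N\|\le C$ and $\mathbb E\operatorname{osc}(Y^N;s,t)\le C(t-s)^\theta$, with $C,\theta>0$ independent of $N$. Then $G_NY^N$ is C-tight.*

*Proof.* We first record a moment bound. Let $\xi_1,\dots,\xi_N$ be i.i.d. copies of $\xi$, where $|\xi|\le1/2$ and $N\mathbb E|\xi|\le a^2$ for some $a\ge1$. Put $\Sigma=\sum_k(\xi_k-\mathbb E\xi)$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we have $\mathbb Ee^{\pm\Sigma/a}\le(1+1/N)^N\le e$. Hence
$$\mathbb E|\Sigma|^p\le C_pa^p\qquad(p\ge1).\tag{3}$$

Take one coordinate, rescale, and decrease $\theta$. We may then assume that $T=1$, that $Y=Y^N$ is real with $|Y|\le1/4$ and $\mathbb E\operatorname{osc}(Y;s,t)\le(t-s)^\theta$, and that $1/\theta$ is an integer. Set $p=4/\theta$ and $n=N^{1/\theta}$. Let $\tilde G$ be the linear interpolation of $G=G_NY$ on the grid $\{j/n\}$.

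For grid points $s<t$, apply (3) with $\xi=Y(t)-Y(s)$ and $a^2=N(t-s)^\theta\ge1$. This gives
$$\mathbb E|\tilde G(t)-\tilde G(s)|^p\le C_p(t-s)^2.$$
The same bound holds within a cell, by linearity and because $p\ge2$. Splitting $[s,t]$ into three parts extends it to all $s<t$, with constant $3^pC_p$. Also $\mathbb E\tilde G(0)^2\le1$. By Kolmogorov's criterion, the processes $\tilde G$ are tight in $C[0,1]$.

Now let $\xi$ be the oscillation of $Y$ on one cell, so that $N\mathbb E\xi\le1$. The oscillation of $G$ on that cell is at most
$$N^{-1/2}\sum_k(\xi_k+\mathbb E\xi)\le N^{-1/2}(|\Sigma|+2).$$
Apply (3) with $a=1$ and sum over the $n$ cells. We get $\mathbb E\|G-\tilde G\|^p\le C_p'\,nN^{-p/2}=C_p'/n\to0$. ∎

## 4. One individual under a deterministic force

We use the filtration generated by all the profiles of the individual and by the atoms of $Q$ up to time $t$.

**Lemma 2.** *For every deterministic force $f$, the function $m^f$ is continuous and satisfies the renewal formula (5) below. For every sequence of deterministic forces $f_N$, the sequence $G_NX^{f_N}$ is C-tight.*

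*Proof.* The compensation formula gives
$$\sum_{i\ge1}\mathbb P(\tau_i\in ds)=S^f(s)f(s)\,ds\le L\,ds.\tag{4}$$
The time $\tau_i$ is a function of $Q,Z_0,\dots,Z_{i-1}$, so it is independent of $Z_i$. On $\{\tau_i\le t\}$, the strong Markov property shows that the conditional probability of $\{\tau_{i+1}>t\}$, given the past at $\tau_i$, is $e_i^f(\tau_i,t)$. Summing $\mathbb E[Z_i(t-\tau_i);\,\tau_i\le t<\tau_{i+1}]$ over $i$ therefore gives
$$m^f(t)=q_0^f(0,t)+\int_0^tq_1^f(s,t)S^f(s)f(s)\,ds.\tag{5}$$
At a fixed time $t$, the profile $Z_0$ is almost surely continuous, by (H0). Each path of $Z_1$ is continuous at $t-s$ for almost every $s$. So $m^f$ is continuous by dominated convergence.

In an interval $(s,t]$, the individual is either infected or keeps its current profile. Thus
$$\operatorname{osc}(X^f;s,t)\le L\sum_{i\ge1}\mathbf 1_{\{s<\tau_i\le t\}}+\sum_{i\ge0}\mathbf 1_{\{\tau_i\le s\}}\operatorname{osc}(Z_i;s-\tau_i,t-\tau_i).$$
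By (4) and the independence of $\tau_i$ and $Z_i$,
$$\mathbb E\operatorname{osc}(X^f;s,t)\le L^2(t-s)+\mathbb E\operatorname{osc}(Z_0;s,t)+L\int_0^T\mathbb E\operatorname{osc}(Z_1;a,a+t-s)\,da.\tag{6}$$
By (H0) and (H1), this is at most $C(t-s)^\theta$, uniformly in $f$. Lemma 1 applies. ∎

The next lemma says that changing the force has no effect unless an atom falls in a thin strip. It holds outcome by outcome, so it can be applied to the random force $F^N$.

**Lemma 3.** *Let $f$ be a deterministic force and $\beta\ge0$ a deterministic càdlàg function. Let $\sigma$ be the first time $r$ at which $Q$ has an atom $(r,u)$ with*
$$|u-\gamma^f(r-)f(r-)|\le\beta(r-).$$
*Then $\mathbb P(s<\sigma\le t)\le2\int_s^t\beta$. Moreover, almost surely, for all $t$ and all forces $g$,*
$$|g-f|\le\beta\ \text{ on }[0,t)\quad\Longrightarrow\quad|X^g(t)-X^f(t)|\le L\mathbf 1_{\{\sigma\le t\}}.$$

*Proof.* The strip is predictable and has width at most $2\beta(r-)$. So the first claim follows from the compensation formula.

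If $X^g(t)\ne X^f(t)$, there is a first atom $(r,u)$, with $r\le t$, that causes an infection under exactly one of the two forces. The two histories agree before $r$. Hence $u$ lies between $\gamma^f(r-)f(r-)$ and $\gamma^f(r-)g(r-)$. Since $\gamma^f\le1$, the atom lies in the strip, and $\sigma\le t$. ∎

For deterministic $f$ and $g$, the choice $\beta=|g-f|$ gives
$$|m^g(t)-m^f(t)|\le\mathbb E|X^g(t)-X^f(t)|\le2L\int_0^t|g-f|.\tag{7}$$
So some iterate of $f\mapsto\Lambda^f$ is a contraction on the complete space of forces with the norm $\|\cdot\|$. This proves that $F$ exists and is unique.

**Lemma 4.** *The operator $K=(I-B)^{-1}A$ is well defined on bounded Borel functions. There are constants $\kappa,C$ such that:*

*(i) $Kg$ is continuous, and $|Kg(t)|\le\kappa\int_0^t|g|$;*

*(ii) $\|m^f-m-K(f-F)\|\le C\|f-F\|^2$ for every deterministic force $f$.*

*Proof.* (i) The kernels are bounded, so for some constant $a$ we have $|Ag(t)|\le a\int_0^t|g|$ and $|Bd(t)|\le a\int_0^t|d|$. By induction,
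$$|B^nd(t)|\le\frac{(at)^n}{n!}\sup_{s\le t}|d(s)|.\tag{8}$$
Thus $(I-B)^{-1}=\sum_{n\ge0}B^n$ exists and is bounded, and the inequality in (i) holds with $\kappa=ae^{aT}$. The functions $Ag$ and $Bd$ are continuous, by the dominated convergence argument used for (5). Hence so is $Kg=Ag+BKg$.

(ii) Put $g=f-F$ and $d=m^f-m$. By (7), $\|d\|\le2LT\|g\|$. Uniformly in $s\le t\le T$, we have
$$q_i^f(s,t)=q_i^F(s,t)-\int_s^tp_i(s,r,t)g(r)\,dr+O(\|g\|^2),$$
$$S^ff=SF+Sg+Fd_1+O(\|g\|^2).$$
The first line is Taylor's formula for the exponential. In the second, the error is $d_1g$. Insert both into (5), and subtract (5) for the force $F$. The result is $d=Ag+Bd+O(\|g\|^2)$. Now apply $(I-B)^{-1}$. ∎

## 5. Proof of the theorem

**Part (a).** The sequence $W^N$ is C-tight by Lemma 2. Its finite-dimensional distributions converge by the multivariate central limit theorem.

**Part (b).** Equation (1) says that $(I-B)(z-w)=Ay$, that is,
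$$z=w+Ky,\qquad z=(x,y).\tag{9}$$
By Lemma 4(i), the powers of the operator $z\mapsto Ky$ satisfy (8) with $\kappa$ in place of $a$. The Neumann series therefore gives a unique bounded solution $\Phi w$. The map $\Phi$ is linear, with $\|\Phi w\|\le e^{\kappa T}\|w\|$, and $\Phi w-w=Ky$ is continuous.

**Part (c).** Suppose that $W^N$ is close to a deterministic path $w$, and write $(x,y)=\Phi w$. We then expect $F^N$ to be close to the deterministic function $F+y/\sqrt N$. The following proposition confirms this.

**Proposition 5.** *Let $c=2L+\kappa$. For every deterministic continuous $w$ and every $\varepsilon>0$,*
$$\mathbb P\big(\|W^N-w\|\le\varepsilon,\ \ \|\hat X^N-\Phi w\|>3\varepsilon e^{cT}\big)\longrightarrow0.$$

*Proof.* Put $z=(x,y)=\Phi w$ and $b(t)=3\varepsilon e^{ct}$. Let $f_N(t)$ be the point of $[0,L]$ nearest to $F(t)+y(t)/\sqrt N$. Then $f_N$ is a deterministic force, and $y_N=\sqrt N(f_N-F)$ satisfies $|y_N|\le|y|$.

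Let $\sigma$ be the time in Lemma 3 for $f=f_N$ and $\beta=b/\sqrt N$. Put $I^N(t)=\mathbf 1_{\{\sigma\le t\}}$.

By (9), we have the identity
$$\hat X^N-z=(W^N-w)+R_N+K(y_N-y)+\frac1{\sqrt N}\sum_{k=1}^N\big(X_k^{F^N}-X_k^{f_N}\big),\tag{10}$$
where
$$R_N=G_N(X^{f_N}-X^F)+\big[\sqrt N(m^{f_N}-m)-Ky_N\big].$$

*Step 1: the quantity $\rho_N=\|R_N\|+L\|G_NI^N\|$ tends to $0$ in probability.* This step concerns only independent individuals.

The bracket in $R_N$ is $O(N^{-1/2})$ by Lemma 4(ii). The sequence $G_N(X^{f_N}-X^F)$ is C-tight by Lemma 2. The sequence $G_NI^N$ is C-tight by Lemmas 1 and 3, since $\operatorname{osc}(I^N;s,t)=\mathbf 1_{\{s<\sigma\le t\}}$. At each fixed time, these two centered processes have variance $O(N^{-1/2})$, by (7) and Lemma 3 respectively. So both tend to $0$ uniformly in probability.

*Step 2: if $\|W^N-w\|\le\varepsilon$ and $\rho_N\le\varepsilon$, then $|\hat X^N-z|\le b$ on $[0,T]$.* This step is pathwise.

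Suppose not, and let $t=\inf\{s:|\hat X^N(s)-z(s)|>b(s)\}$. By right continuity,
$$|\hat X^N(t)-z(t)|\ge b(t).\tag{11}$$
On $[0,t)$, the force $F^N$ is within $b/\sqrt N$ of $F+y/\sqrt N$. The function $f_N$ lies between these two, because $F^N$ takes values in $[0,L]$. Hence
$$|y_N-y|\le b\quad\text{and}\quad|F^N-f_N|\le b/\sqrt N\qquad\text{on }[0,t).$$

Now evaluate (10) at $t$. By Lemma 4(i), the third term has norm at most $\kappa\int_0^tb$. By Lemma 3, applied to each individual with $g=F^N$, the fourth term has norm at most
$$\frac L{\sqrt N}\sum_{k=1}^NI_k^N(t)=L\,G_NI^N(t)+L\sqrt N\,\mathbb P(\sigma\le t)\le L\|G_NI^N\|+2L\int_0^tb.$$
Since $c\int_0^tb=b(t)-3\varepsilon$, we obtain
$$|\hat X^N(t)-z(t)|\le\varepsilon+\rho_N+c\int_0^tb\le b(t)-\varepsilon.$$
This contradicts (11).

By Step 2, the probability in the proposition is at most $\mathbb P(\rho_N>\varepsilon)$. This tends to $0$ by Step 1. ∎

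To finish, fix $\varepsilon>0$ and choose a finite set $H$ satisfying (2) for $W^N$. If $\|W^N-w\|\le\varepsilon$, then $\|\Phi W^N-\Phi w\|\le\varepsilon e^{cT}$. Applying Proposition 5 to each $w\in H$ gives
$$\limsup_N\mathbb P\big(\|\hat X^N-\Phi W^N\|>4\varepsilon e^{cT}\big)\le\varepsilon.$$
The constant $c$ does not depend on $\varepsilon$, so $\|\hat X^N-\Phi W^N\|\to0$ in probability.

Skorokhod convergence to a continuous path is uniform convergence. Hence $\Phi$ is Skorokhod-continuous at every continuous path. Part (a) and the continuous mapping theorem give $\Phi W^N\Rightarrow\Phi W$, and therefore $\hat X^N\Rightarrow\Phi W$. This proves the theorem. ∎

## 6. Complement: a weaker condition on the initial profile

This section is not used above. It shows that (H0) can be replaced by:

**(H0′)** $Z_0$ is almost surely continuous at each fixed time, and $G_NZ_0$ is C-tight on each $[0,T]$.

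This condition can be checked coordinatewise. It follows from (H0), by Lemma 1. It also holds if the coordinates $Y$ of $Z_0$ satisfy only Assumption 2.6 of [Z]. That assumption states that, for $s<r<t$,
$$\mathbb E(Y(t)-Y(s))^2\le(\phi(t)-\phi(s))^{a},$$
$$\mathbb E\big[(Y(t)-Y(r))^2(Y(r)-Y(s))^2\big]\le(\psi(t)-\psi(s))^{a'},$$
with $\phi,\psi$ continuous and nondecreasing, $a>1/2$ and $a'>1$. The first bound excludes fixed discontinuities. Bounds of this form survive centering, because $2a>1$. Hahn's theorem [H, Theorem 2] says that under these bounds $G_NY$ converges to a continuous Gaussian process.

**Proposition 6.** *The theorem holds with (H0′) in place of (H0).*

*Proof.* Apart from continuity at fixed times, (H0) was used only to show that $G_NX^{f_N}$ is C-tight. We prove this again, one coordinate at a time.

Let $J(t)=\mathbf 1_{\{t<\tau_1\}}$ under the force $f_N$. Write $Z_0=\mu+U+V$. Here $\mu=\mathbb EZ_0$, which is continuous, and $U$ is the linear interpolation of $Z_0-\mu$ on a regular grid with $n$ cells. Then
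$$G_NX^{f_N}=G_N\big[(1-J)X^{f_N}+UJ\big]+\mu\,G_NJ+G_N(VJ).$$

For fixed $n$, the first two terms are C-tight by Lemma 1. Indeed, $(1-J)X^{f_N}$ satisfies (6) without the $Z_0$ term, $\mathbb E\operatorname{osc}(J;s,t)\le L(t-s)$, and $U$ is bounded with a deterministic Lipschitz constant. By (2), it remains to prove that for each $\varepsilon>0$,
$$\lim_{n\to\infty}\limsup_N\mathbb P(\|G_N(VJ)\|>5\varepsilon)=0.\tag{12}$$

The process $Z_0$ is continuous in $L^2$, so $\sup_t\mathbb EV(t)^2\le\varepsilon^2/2$ for large $n$. Let $G'$ be an independent copy of $G=G_N(VJ)$. By Chebyshev's inequality, $\mathbb P(|G'(t)|\le\varepsilon)\ge1/2$ for every $t$. With independent random signs $\eta_k$, symmetrization gives
$$\mathbb P(\|G\|>5\varepsilon)\le2\,\mathbb P(\|G-G'\|>4\varepsilon)\le4\,\mathbb P\Big(\Big\|\sum_{k\le N}\eta_kV_kJ_k\Big\|>2\varepsilon\sqrt N\Big).$$

Condition on the individuals, and order them by decreasing first infection time. For every $t$, the sum $\sum_k\eta_kV_k(t)J_k(t)$ is then the value at $t$ of a partial sum of the functions $\eta_kV_k$.

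Lévy's inequality [LT, Proposition 2.3] states that $\mathbb P(\max_j\|\Sigma_j\|>v)\le2\,\mathbb P(\|\Sigma_N\|>v)$ for the partial sums $\Sigma_j$ of independent symmetric vectors. Apply it, and then separate the positive and negative signs. This gives
$$\mathbb P(\|G\|>5\varepsilon)\le8\,\mathbb P\Big(\Big\|\sum_{k\le N}\eta_kV_k\Big\|>2\varepsilon\sqrt N\Big)\le16\,\mathbb P\Big(\Big\|\sum_{k\le M}V_k\Big\|>\varepsilon\sqrt N\Big),$$
where $M$ is an independent Binomial$(N,1/2)$ variable.

Since $V$ is centered, $M\le N$, and $M\to\infty$ in probability, the limit superior in (12) is at most $16\limsup_N\mathbb P(\|G_NV\|>\varepsilon)$. Finally, $G_NV$ is $G_NZ_0$ minus its linear interpolation. As $G_NZ_0$ is C-tight, this bound tends to $0$ when $n\to\infty$. ∎
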